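\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Streams per User in the Capacity-Achieving Multi-Antenna Downlink:\\ A Water-Filling Law and Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station with $N$ antennas can send between zero and $M$ streams to each of $K$ users with $M$ antennas. The allocation that achieves capacity is given by the ranks of the solution of a convex program, and dimension counting shows that at most $N^2$ users need to be active. This paper determines these ranks for large arrays. On the boundary of the capacity region, with unequal path losses, unequal priorities, and correlation at both ends, a user receives a second stream only if its rate is at least $\ln(\lambda_1/\lambda_2)-o(1)$, where $\lambda_1,\lambda_2$ are the two largest eigenvalues of its receive correlation matrix. At the sum capacity with uncorrelated transmit antennas, every user water-fills over its own singular values against one explicit level. The error is small enough to identify the ranks.

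Sharp thresholds follow. Under receive correlation, one stream per user is exactly optimal as soon as $K/N$ exceeds an explicit constant. Under uncorrelated Rayleigh fading, every user receives $M$ streams until $K$ reaches the order $N^{3/2}/\sqrt{\ln N}$. For $K\gg N^{3/2}$ and total power $P$, about $\frac{P}{1+P}N^{3/2}\sqrt{2\ln(K/N^{3/2})}$ users are active, and almost all of them receive one stream. The last multi-stream user disappears when $K$ is of order $N^3/\ln^2N$.
\end{abstract}

\section{Introduction}

A multi-antenna downlink must decide which users to serve and how many streams to give to each. With $N$ transmit antennas, $K$ users, and $M$ antennas per user, the sum capacity grows as $\min(N,MK)\ln P$ in the transmit power $P$. Many different allocations attain this slope, so the slope does not settle the decision. The choice still matters for the terminals. A user with one stream spends its antennas on \emph{receive combining} and needs one decoder, whereas \emph{multi-stream multiplexing} requires more receiver hardware and more channel state information (CSI).

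Bj\"ornson \emph{et al.}~\cite{BKBO} compared the two extremes under zero-forcing precoding. Their bounds and simulations favor one stream per user, particularly when the antennas are correlated and the users are many. A comparison of two schemes does not reveal what an unrestricted optimum would do. The capacity region is achieved by dirty-paper coding \cite{WSS}, and its boundary is computed from a convex program with one covariance matrix per user \cite{VJG,KC}. The ranks of these matrices are the numbers of streams. We therefore ask: \emph{how many streams does each user receive in a capacity-achieving strategy, and when is the answer at most one for everybody?}

\subsection{Related Work}

The closest results on these ranks are due to Rhee, Yu, and Cioffi \cite{RYC} and to Yu and Rhee \cite{YR}. They use dimension counting to bound the number of active users, and hence the number of multi-stream users, by a quantity of order $N^2$ that does not depend on $K$. These bounds do not give the actual number of active users, and they do not exclude multi-stream users. Iterative water-filling \cite{JRVJG,KC} finds the ranks numerically for a given channel. Optimality of beamforming with statistical CSI is studied in \cite{SU}, and the best number of active users under zero-forcing with limited feedback in \cite{DLRG}.

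For fixed $N$ and $K\to\infty$, single-stream schemes approach the sum capacity \cite{BK,TBH}. Three reservations about this argument are raised in \cite{BKBO}. Approaching the optimal value does not show that multi-stream transmission is worse. The argument does not say how large $K$ must be. It also relies on fading gains that grow without bound. Our results address all three: they describe every exact optimizer, they locate the thresholds in $K$, and the two general theorems hold for bounded, deterministic channel gains.

For single-antenna users and $K$ proportional to $N$, Viswanath, Tse, and Anantharam \cite{VTA} and Shamai and Verd\'u \cite{SV} showed that a water-filling policy is asymptotically optimal in the rate per dimension. Our level equation \eqref{eq:level} has the form found there, and related deterministic equivalents for correlated channels are given in \cite{CDS}. Asymptotic optimality of the rate does not determine ranks, because changing the allocation of $o(N)$ users can leave the limit unchanged. For uncorrelated channels with $K\gg N$, even the choice between one and $M$ streams for \emph{all} users is invisible at that order. We analyze the optimizer itself by removing one user at a time. This device is the cavity method \cite{MPV}, which was applied to high-dimensional regression in \cite{EK}.

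\subsection{Main Contributions}

\begin{itemize}
\item We prove a rate criterion for receive combining on the boundary of the capacity region (Theorem~\ref{th:rate}). It allows unequal priorities and user-specific correlation at both ends of the link, and its threshold cannot be improved.
\item We give the covariance matrices that achieve the sum capacity in closed form, up to an error that is bounded for all users simultaneously (Theorem~\ref{th:law}). Modes that lie below an explicit level by more than this error receive exactly zero power.
\item We find the number of users at which one stream per user becomes exactly optimal. It is linear in $N$ under receive correlation (Corollary~\ref{cor:corr}) and of order $N^3/\ln^2N$ without it (Theorem~\ref{th:iid}). In the latter case, we also find the number of active users and the limiting distribution of the number of streams.
\end{itemize}

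\section{System Model}

User $k$ receives
\begin{equation}
y_k=H_kx+n_k,
\end{equation}
where $H_k\in\mathbb C^{M\times N}$, $n_k\sim\mathcal{CN}(0,I_M)$, and $\mathbb E\|x\|^2\le P$. CSI is perfect and rates are in nats. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $[\cdot]_+$ for the positive part of a number or a Hermitian matrix. Eigenvalues are listed in decreasing order.

\subsection{General Problem Formulation}

Give the users priorities $1=w_1\ge\dots\ge w_K>0$, and put $\omega_\ell=w_\ell-w_{\ell+1}$ with $w_{K+1}=0$. By uplink--downlink duality \cite{VJG,WSS,KC}, the largest weighted sum rate in the capacity region is the value of
\begin{equation}\label{eq:problem}
\begin{split}
\underset{Q_1,\dots,Q_K\succeq0}{\text{maximize}}\quad&\sum_{\ell=1}^K\omega_\ell\ln\det\Big(I+\sum_{k\le\ell}H_k^HQ_kH_k\Big)\\
\text{subject to}\quad&\sum_{k=1}^K\tr Q_k\le P.
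\end{split}
\end{equation}
The rate of user $k$ is
\begin{equation}\label{eq:rate}
g_k=\ln\frac{\det(I+\sum_{j\le k}H_j^HQ_jH_j)}{\det(I+\sum_{j<k}H_j^HQ_jH_j)}.
\end{equation}
Equal priorities give the sum capacity.

\begin{definition}[Optimal Stream Allocation]
For a maximizer of \eqref{eq:problem}, user $k$ receives $d_k=\rank Q_k$ streams. It is \emph{active} if $d_k\ge1$.
\end{definition}

The maps between uplink and downlink covariance matrices in \cite{VJG} have the form $Q\mapsto LQL^H$ in both directions. They preserve the rates and do not increase the total power or any rank. Hence dirty-paper coding attains the optimum with given limits on the numbers of streams if and only if some maximizer of \eqref{eq:problem} obeys the same limits. All results below hold for \emph{every} maximizer.

\subsection{Channel Models}

We let $N\to\infty$ and keep $M$, $P$, $a\in(0,1)$, and $A>1$ fixed. Throughout,
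\[
aN\le K\le N^A,
\]
and the priorities are deterministic numbers in $[a,1]$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. It holds \emph{with overwhelming probability} (w.o.p.) if its probability exceeds $1-N^{-b}$ for every fixed $b$ and all large $N$. Such bounds are uniform over the deterministic matrices and priorities.

\begin{definition}[Random Directions]\label{def:iso}
The channels are
\begin{equation}
H_k=\sqrt N\,\Gamma_k^{1/2}V_kR_{T,k}^{1/2}.
\end{equation}
The Hermitian matrices $\Gamma_k\in\mathbb C^{M\times M}$ and $R_{T,k}\in\mathbb C^{N\times N}$ are deterministic, with eigenvalues in $[a,1/a]$. The $V_k\in\mathbb C^{M\times N}$ are independent and uniformly distributed among matrices with orthonormal rows. The eigenvalues of $\Gamma_k$ are the \emph{mode gains} $\gamma_{k,1},\dots,\gamma_{k,M}$.
\end{definition}

\begin{definition}[Rayleigh Fading]\label{def:ray}
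The channels are $H_k=R_{R,k}^{1/2}\widetilde H_kR_{T,k}^{1/2}$, where the $\widetilde H_k$ have independent $\mathcal{CN}(0,1)$ entries. The matrices $R_{T,k}$ are as above, and $R_{R,k}$ has eigenvalues $\lambda_{k,1},\dots,\lambda_{k,M}\in[2a,1/(2a)]$.
\end{definition}

The second model is the Kronecker model of \cite{BKBO}. By unitary invariance, it reduces to the first when we condition on $\Gamma_k=R_{R,k}^{1/2}\widetilde H_k\widetilde H_k^HR_{R,k}^{1/2}/N$. Concentration of Gaussian singular values \cite{DS} shows that, w.o.p.,
\begin{equation}\label{eq:harden}
\Big|\frac{\gamma_{k,i}}{\lambda_{k,i}}-1\Big|\le\frac{\ln N}{\sqrt N}\qquad\text{for all }k,i.
\end{equation}

\section{Stream Allocation on the Boundary of the Capacity Region}

A user that is alone in the cell opens its second mode when its rate exceeds the logarithm of the ratio of its two largest mode gains. Our first theorem shows that competition with other users does not lower this threshold.

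\begin{theorem}\label{th:rate}
Assume Definition~\ref{def:iso} with $M\ge2$ and $K\le N^{2-\delta}$, where $\delta\in(0,\frac12]$ is fixed. Then, w.o.p., every maximizer of \eqref{eq:problem} satisfies, for all $k$,
\begin{equation}\label{eq:criterion}
d_k\ge2\quad\Longrightarrow\quad g_k\ge\ln\frac{\gamma_{k,1}}{\gamma_{k,2}}-N^{-\delta/2}.
\end{equation}
Under Rayleigh fading, the same holds with the right-hand side replaced by $\ln(\lambda_{k,1}/\lambda_{k,2})-2N^{-\delta/2}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rate}.
\end{IEEEproof}

The threshold does not involve the power, the path loss, the transmit correlation, or the priorities. These affect the conclusion only through the rate that the user obtains.

The criterion explains the role of fairness observed in \cite{BKBO}. By Jensen's inequality, the rates add up to at most $N\ln(1+P/a^2)$. Suppose that $\ln(\gamma_{k,1}/\gamma_{k,2})\ge\theta$ for all users and a fixed $\theta>0$. Then only $O(N)$ users can receive several streams. If, in addition, no user gets more than $c$ times the average rate, then nobody receives several streams once $K/N$ exceeds $c\ln(1+P/a^2)/\theta$ by a fixed margin. In a crowded cell with correlated terminals, a second stream is thus optimal only for a user whose rate is far above the average.

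\section{Stream Allocation at the Sum Capacity}

In this section, $w_k=1$ and $R_{T,k}=I$ for all $k$. Define
\begin{equation}
f(x)=\sum_{k=1}^K\sum_{i=1}^M\Big[1-\frac{x}{\gamma_{k,i}}\Big]_+,\qquad m(x)=\frac{xP}{1+xP}.
\end{equation}
Since $f$ is nonincreasing and $m$ is increasing, there is a unique \emph{level} $\hat x>0$ with
\begin{equation}\label{eq:level}
f(\hat x)=Nm(\hat x).
\end{equation}
It satisfies $\min(\frac a2,\frac{a}{2P})\le\hat x\le\frac1a$. The water-filling matrices
\begin{equation}
\widehat Q_k=\frac{1+\hat xP}{N}\big[\hat x^{-1}I-\Gamma_k^{-1}\big]_+
\end{equation}
have total trace $P$. The accuracy of this rule is governed by
\[
\Delta=\max_k\gamma_{k,1}-\hat x+\frac1N .
\]

\begin{theorem}\label{th:law}
Assume Definition~\ref{def:iso} and fix $\delta\in(0,\frac12]$. Let $\varepsilon>0$, and let $n$ be the number of users with $\gamma_{k,1}>\hat x-\varepsilon$. Suppose that
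\begin{equation}\label{eq:hyp}
n\le N^{2-\delta},\qquad \varepsilon\ge N^\delta\Big(\sqrt{\frac\Delta N}+\frac{\Delta n}{N^2}\Big).
\end{equation}
Then, w.o.p., every maximizer of \eqref{eq:problem} satisfies, for all $k$, $\|Q_k-\widehat Q_k\|\le\varepsilon/N$ and
\begin{equation}\label{eq:sandwich}
\#\{i:\gamma_{k,i}>\hat x+\varepsilon\}\le d_k\le\#\{i:\gamma_{k,i}>\hat x-\varepsilon\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:law}.
\end{IEEEproof}

Apart from modes within $\varepsilon$ of the level, the optimal allocation depends only on the singular values of the channels. Users whose strongest mode is below $\hat x-\varepsilon$ need not report their channel directions, and the sum capacity is still attained exactly. The conditions in \eqref{eq:hyp} hold in the standard fading scenarios.

\begin{corollary}\label{cor:ray}
Assume Rayleigh fading. Suppose that $K\le N^{3/2}$, or that all $R_{R,k}$ have the same eigenvalues. For every fixed $\delta\in(0,\frac1{20})$, the conclusions of Theorem~\ref{th:law} hold w.h.p.\ with $\varepsilon=N^\delta\sqrt{\Delta/N}$.
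\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

\subsection{Impact of Receive Correlation}

Let $\bar x$ be the deterministic solution of \eqref{eq:level} with $\lambda_{k,i}$ in place of $\gamma_{k,i}$.

\begin{corollary}\label{cor:corr}
Under the assumptions of Corollary~\ref{cor:ray}, \eqref{eq:sandwich} holds w.h.p.\ with $\gamma_{k,i}$, $\hat x$, $\varepsilon$ replaced by $\lambda_{k,i}$, $\bar x$, $N^{-2/5}$. In particular, let all users have the same fixed eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_M$, and put
\begin{equation}\label{eq:kappa}
\kappa^\star=\frac{\lambda_1}{\lambda_1-\lambda_2}\cdot\frac{\lambda_2P}{1+\lambda_2P}.
\end{equation}
If $\liminf K/N>\kappa^\star$, then w.h.p.\ $d_k\le1$ for all $k$. If $\limsup K/N<\kappa^\star$, then w.h.p.\ $d_k\ge2$ for all $k$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

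Above the threshold, one stream per user loses nothing, and every solution with a multi-stream user is strictly suboptimal. The threshold stays below $\lambda_1/(\lambda_1-\lambda_2)$ at every power level. Table~\ref{tab} evaluates the formulas for the exponential correlation model with $M=4$ that is simulated in \cite{BKBO}. The entries are large-array limits.

\begin{table}[t]
\centering
\caption{Thresholds for $M=4$ and correlation factor $\rho$}
\label{tab}
\begin{tabular}{c|cc|c|cc}
$\rho$&$\lambda_1$&$\lambda_2$&$\log_2(\lambda_1/\lambda_2)$&$\kappa^\star$, 10 dB&$\kappa^\star$, 20 dB\\\hline
0.4&1.817&1.061&0.78 bit&2.20&2.38\\
0.8&3.103&0.559&2.47 bit&1.03&1.20
\end{tabular}
\end{table}

\begin{remark}[Sharpness of Theorem~\ref{th:rate}]
In the setting of \eqref{eq:kappa}, let $K/N$ converge to a value below $\kappa^\star$. Then user $K$ receives several streams, and its rate converges to $\sum_i[\ln(\lambda_i/\bar x)]_+$; see the end of Appendix~\ref{app:law}. This tends to $\ln(\lambda_1/\lambda_2)$ as the limit of $K/N$ approaches $\kappa^\star$.
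\end{remark}

\subsection{Uncorrelated Channels}

Without correlation, all mode gains are close to one, and the allocation is decided by fluctuations of order $N^{-1/2}$. Theorem~\ref{th:law} resolves these, because its error is then of order $N^{-3/4+\delta}$ near the transition. Each active mode contributes about $N^{-1/2}$ to the left side of \eqref{eq:level}, while the right side is of order $N$. This is the origin of the scale $N^{3/2}$.

Let $\zeta_1\ge\dots\ge\zeta_M$ be the eigenvalues of the Gaussian unitary ensemble (GUE), whose density is proportional to $\prod_{i<j}(\zeta_i-\zeta_j)^2e^{-\sum_i\zeta_i^2/2}$. The function
\[
\Psi(t)=\mathbb E\sum_{i=1}^M[\zeta_i-t]_+
\]
is continuous and strictly decreasing from $\infty$ to $0$.

\begin{theorem}\label{th:iid}
Assume Rayleigh fading with $R_{R,k}=I$, and put $q=P/(1+P)$.
\begin{enumerate}
\item[(a)] Let $K_0=qN^{3/2}/(M\sqrt{3\ln N})$. If $\limsup K/K_0<1$, then w.h.p.\ $d_k=M$ for all $k$. If $\liminf K/K_0>1$, then w.h.p.\ $d_k<M$ for some $k$.
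\item[(b)] Let $K/N^{3/2}\to\kappa\in(0,\infty)$, and let $t$ solve $\kappa\Psi(t)=q$. The fraction of users that receive $d$ streams converges in probability to the probability that exactly $d$ of $\zeta_1,\dots,\zeta_M$ exceed $t$.
\item[(c)] Let $L=\ln(K/N^{3/2})\to\infty$. W.h.p., the number of active users is
\begin{equation}\label{eq:active}
(1+o(1))\,qN^{3/2}\sqrt{2L},
\end{equation}
and all but a vanishing fraction of them receive one stream. Moreover,
\begin{equation}\label{eq:poisson}
\Pr\{\max_kd_k\le1\}=\exp\Big(\!-\frac{(M-1)q^2N^3}{4KL^2}\Big)+o(1).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:iid}.
\end{IEEEproof}

For $K\sim\kappa N^3/\ln^2N$, the probability in \eqref{eq:poisson} tends to $\exp(-(M-1)q^2/(9\kappa))$. Correlation therefore lowers the population at which receive combining is exactly optimal from nearly cubic in $N$ to linear in $N$. Equation \eqref{eq:active} shows that the $N^2$ bound of \cite{YR} is far from attained for any polynomial number of users. It also shows that the optimum activates many more than the $N$ streams to which zero-forcing is limited. To first order, the number of active users does not depend on $M$.

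\section{Conclusion}

For large arrays, the capacity-achieving stream allocation has a simple description. A user needs a second stream only when its rate reaches the single-user threshold, and at the sum capacity the active modes are those above one explicit level. The recommendation of one stream per user in \cite{BKBO} is therefore exactly optimal for correlated terminals once there are a constant number of users per transmit antenna. For uncorrelated terminals, the optimum uses all $M$ streams of every user until the population is nearly $N^{3/2}$.

The results assume perfect CSI, fixed $M$ and $P$, and correlation matrices with bounded condition numbers. We have not quantified the accuracy for small arrays. The proofs use convexity, so they do not describe the best linear precoder.

\appendices

\section{Collection of Lemmas}\label{app:lemmas}

This appendix uses Definition~\ref{def:iso}. Put $\Lambda=N^{\delta_0}$ for a small fixed $\delta_0>0$. We write $s\lesssim t$ if $s\le\Lambda^Ct$ for all large $N$, where $C$ is an absolute constant. Factors that depend only on $a,A,M,P$ are absorbed by $\Lambda$. The notation is used finitely many times, so we can choose $\delta_0$ such that every such factor $\Lambda^C$ is at most $N^{\delta/4}$.

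Put $F_k=H_k/\sqrt N$ and $X_k=NQ_k/P$. The eigenvalues of $F_kF_k^H$ lie in $[a^2,a^{-2}]$.

\begin{lemma}\label{lem:conc}
(a) W.o.p., $\|\sum_{k\in\mathcal S}F_k^HF_k\|\le\Lambda$ for all sets $\mathcal S$ of at most $N$ users.

(b) Let $\Omega$ be Hermitian and independent of $V_k$, and put $\Omega^\circ=\Omega-\frac{\tr\Omega}{N}I$. W.o.p., $\|V_k\Omega^\circ V_k^H\|\le\Lambda\|\Omega^\circ\|_F/N$.
\end{lemma}
\begin{IEEEproof}
(a) Fix a unit vector $z$. Then $a^2\|F_kz\|^2$ is bounded by a $\mathrm{Beta}(M,N-M)$ variable. The moments of $N$ times this variable are at most those of a $\mathrm{Gamma}(M,1)$ variable, so $\mathbb E\exp(a^2N\|F_kz\|^2/2)\le2^M$. Hence
\[
\Pr\Big\{\sum_{k\in\mathcal S}\|F_kz\|^2>\Lambda/2\Big\}\le2^{MN}e^{-a^2N\Lambda/4}.
\]
Take a union bound over at most $(K+1)^N$ sets and over a $\frac14$-net of the unit sphere with at most $9^{2N}$ points. The norm is at most twice the maximum over the net.

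(b) For a fixed unit vector $c$, the vector $V_k^Hc$ is distributed as $z/\|z\|$ with $z\sim\mathcal{CN}(0,I_N)$. The Hanson--Wright inequality \cite{RV} gives $\Pr\{|z^H\Omega^\circ z|>s\|\Omega^\circ\|_F\}\le2e^{-c_0s}$ for $s\ge1$, with an absolute $c_0>0$. Also, $\|z\|^2\ge N/2$ w.o.p. Take $s=\sqrt\Lambda$ and apply this to the finitely many $c$ needed to recover the entries of $V_k\Omega^\circ V_k^H$ by polarization.
\end{IEEEproof}

For a set $\mathcal A$ of users, let $\mathrm P(\mathcal A)$ be problem \eqref{eq:problem} with $X_j=0$ for $j\notin\mathcal A$. The full power is used at the optimum. Thus $\mathrm P(\mathcal A)$ maximizes $\sum_\ell\omega_\ell\ln\det B_\ell$ subject to $X_j\succeq0$ and $\sum_j\tr X_j=N$, where
\[
B_\ell=\frac1PI+\sum_{j\le\ell}F_j^HX_jF_j.
\]
Sums over $\ell$ run over indices with $\omega_\ell>0$. For these indices, strict concavity shows that $B_\ell$ is the same for all maximizers. Note that $\sum_\ell\omega_\ell=1$ and $\omega_K\ge a$. Put
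\[
\Phi_\ell=B_\ell^{-1},\quad S_{j,\ell}=F_j\Phi_\ell F_j^H,\quad S_j=\sum_{\ell\ge j}\omega_\ell S_{j,\ell}.
\]
By concavity, a feasible point is optimal if and only if there is a $\mu$ with
\begin{equation}\label{eq:kkt}
S_j\preceq\mu I,\qquad S_jX_j=\mu X_j\qquad(j\in\mathcal A).
\end{equation}
Taking traces and summing over $j$ gives
\begin{equation}\label{eq:mu}
N\mu=\sum_\ell\omega_\ell\tr\big(I-\Phi_\ell/P\big).
\end{equation}
Since $0\prec\Phi_\ell\preceq PI$, we have $\mu\le1$.

\begin{lemma}\label{lem:apriori}
Let $|\mathcal A|\ge cN$, where $c>0$ depends only on $a,M,P$. On the event of Lemma~\ref{lem:conc}(a), every maximizer of $\mathrm P(\mathcal A)$ satisfies $\mu^{-1}\lesssim1$, $\|X_j\|\le\mu^{-1}$, and $\|B_\ell\|\lesssim1$.
\end{lemma}
\begin{IEEEproof}
Take $\mathcal S\subseteq\mathcal A$ with $n'=\min(|\mathcal A|,N)$ users. By \eqref{eq:mu}, the positive semidefinite matrix $I-\Phi_K/P$ has trace at most $N\mu/\omega_K$. Hence \eqref{eq:kkt} gives
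\[
n'M\mu\ge\omega_K\sum_{j\in\mathcal S}\tr S_{j,K}\ge P\big(a^3n'M-\Lambda N\mu\big),
\]
so $\mu^{-1}\lesssim1$.

For $\ell\ge j$ we have $F_j^HX_jF_j\preceq B_\ell$, and therefore $X_j^{1/2}S_{j,\ell}X_j^{1/2}\preceq I$. Summing with weights $\omega_\ell$ and using \eqref{eq:kkt} gives $\mu X_j\preceq I$.

The numbers $\mu\|X_j\|$ thus lie in $[0,1]$ and add up to at most $N$. They form a convex combination of indicator vectors of sets of size at most $N$. It follows that $\|B_\ell\|\le1/P+\Lambda/\mu$.
\end{IEEEproof}

The next lemma is the main step. When a user joins the system, the others react by changing their covariance matrices. This reaction is confined to a subspace of dimension $O(|\mathcal A|)$ in the $N^2$-dimensional space of Hermitian matrices, and that subspace does not depend on the new user's direction.

\begin{lemma}\label{lem:cavity}
Let $\mathcal A$ be deterministic with $n=|\mathcal A|$ and $cN\le n\le N^2$, where $c$ is as in Lemma~\ref{lem:apriori}. For a maximizer of $\mathrm P(\mathcal A)$, put
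\[
u_{k,\ell}=\tfrac1N\tr(R_{T,k}\Phi_\ell),\quad v_{k,\ell}=\|(R_{T,k}^{1/2}\Phi_\ell R_{T,k}^{1/2})^\circ\|_F,
\]
and define $E_{k,\ell}$ for $\ell\ge k$ by
\begin{equation}\label{eq:E}
S_{k,\ell}^{-1}=(u_{k,\ell}\Gamma_k)^{-1}+X_k-E_{k,\ell}.
\end{equation}
Then, w.o.p., for every maximizer and every $k\in\mathcal A$,
\begin{equation}\label{eq:cavity}
\sum_{\ell\ge k}\omega_\ell\|E_{k,\ell}\|\lesssim\frac1N\sum_{\ell\ge k}\omega_\ell v_{k,\ell}+\frac{n}{N^2}\|X_k\|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $k$. Write $F=F_k$, $R=R_{T,k}$, $Y=X_k$, $y=\|Y\|$, and $\beta=\sqrt n/N$. Note that $N^{-1/2}\lesssim\beta\le1$. A superscript $0$ refers to a maximizer of $\mathrm P(\mathcal A\setminus\{k\})$. The matrices $\Phi_\ell^0$ are independent of $V_k$. Lemma~\ref{lem:apriori} applies to both problems, and it gives $y\lesssim1$.

\emph{Step 1: random estimates.} Let $\mathcal L$ be the real span of the matrices $F_j^HZF_j$ with $j\in\mathcal A\setminus\{k\}$ and $Z$ Hermitian. It has dimension at most $M^2n$. Choose a Frobenius-orthonormal basis $\{J_i\}$ of $\mathcal L$ that is independent of $V_k$. Apply Lemma~\ref{lem:conc}(b) to the matrices
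\[
R^{1/2}\Phi_\ell^0R^{1/2}\quad\text{and}\quad R^{1/2}\Phi_\ell^0J_i\Phi_\ell^0R^{1/2}.
\]
There are polynomially many choices of $k,\ell,i$, so all these estimates hold simultaneously w.o.p. For $D=\sum_ic_iJ_i$, they give
\[
\|F\Phi_\ell^0D\Phi_\ell^0F^H\|\lesssim\tfrac1N|\tr(R\Phi_\ell^0D\Phi_\ell^0)|+\tfrac1N\textstyle\sum_i|c_i|.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:proj}
\|F\Phi_\ell^0D\Phi_\ell^0F^H\|\lesssim\beta\|D\|_F\quad\text{for all }D\in\mathcal L.
\end{equation}
The rest of the proof is deterministic.

\emph{Step 2: adding the user without reaction.} Put $G_\ell=F\Phi_\ell^0F^H$. Let $B_\ell^1=B_\ell^0+F^HYF$ for $\ell\ge k$, and $B_\ell^1=B_\ell^0$ otherwise. Its inverse is
\begin{equation}\label{eq:wood}
\Phi_\ell^1=\Phi_\ell^0-\Phi_\ell^0F^HZ_\ell F\Phi_\ell^0,
\end{equation}
where $Z_\ell=Y^{1/2}(I+Y^{1/2}G_\ell Y^{1/2})^{-1}Y^{1/2}$ for $\ell\ge k$, and $Z_\ell=0$ otherwise. In both cases $0\preceq Z_\ell\preceq Y$. The reaction of the other users is
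\[
D_\ell=B_\ell-B_\ell^1=\sum_{j\le\ell,\,j\ne k}F_j^H(X_j-X_j^0)F_j\in\mathcal L.
\]
Since $\Phi_\ell^1-\Phi_\ell=\Phi_\ell^1D_\ell\Phi_\ell$, equation \eqref{eq:wood} yields
\begin{align}
\|\Phi_\ell-\Phi_\ell^0\|_F&\lesssim y+\|D_\ell\|_F,\label{eq:frob}\\
\tfrac1N|\tr(T(\Phi_\ell-\Phi_\ell^0))|&\lesssim y/N+\|D_\ell\|_F/\sqrt N\label{eq:trace}
\end{align}
for $T=I$ and $T=R$. In \eqref{eq:trace} we used that the correction in \eqref{eq:wood} has rank at most $M$.

\emph{Step 3: the reaction is small.} Put $\sigma^2=\sum_\ell\omega_\ell\|D_\ell\|_F^2$. Condition \eqref{eq:kkt} for the two problems gives
\begin{align*}
\textstyle\sum_\ell\omega_\ell\tr(\Phi_\ell D_\ell)&\ge\mu(N-\tr Y)-\mu N,\\
\textstyle\sum_\ell\omega_\ell\tr(\Phi_\ell^0D_\ell)&\le\mu^0(N-\tr Y)-\mu^0N.
\end{align*}
Subtracting these inequalities, we obtain
\begin{multline}\label{eq:mono}
\sum_\ell\omega_\ell\tr\big((\Phi_\ell^1-\Phi_\ell)D_\ell\big)\\
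\le\sum_\ell\omega_\ell\tr\big((\Phi_\ell^1-\Phi_\ell^0)D_\ell\big)+(\mu-\mu^0)\tr Y.
\end{multline}
The traces on the left satisfy
\[
\tr(\Phi_\ell^1D_\ell\Phi_\ell D_\ell)\ge\frac{\|D_\ell\|_F^2}{\|B_\ell^1\|\,\|B_\ell\|},
\]
and the denominator is $\lesssim1$. By \eqref{eq:wood} and \eqref{eq:proj}, the sum on the right is $\lesssim y\beta\sigma$. By \eqref{eq:mu} and \eqref{eq:trace}, $|\mu-\mu^0|\lesssim y/N+\sigma/\sqrt N$. Thus \eqref{eq:mono} gives $\sigma^2\lesssim y\beta\sigma+y^2\beta^2$, and so
\begin{equation}\label{eq:sigma}
\sigma\lesssim y\beta.
\end{equation}

\emph{Step 4: the effect on user $k$.} Let $\ell\ge k$. We use the identities
\begin{align*}
\Phi_\ell&=\Phi_\ell^1-\Phi_\ell^1D_\ell\Phi_\ell^1+\Phi_\ell^1D_\ell\Phi_\ell D_\ell\Phi_\ell^1,\\
F\Phi_\ell^1&=(I-G_\ell Z_\ell)F\Phi_\ell^0,\\
F\Phi_\ell^1F^H&=(G_\ell^{-1}+Y)^{-1}.
\end{align*}
Together with \eqref{eq:proj}, they give
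\[
\|S_{k,\ell}-(G_\ell^{-1}+Y)^{-1}\|\lesssim\beta\|D_\ell\|_F+\|D_\ell\|_F^2.
\]
The first estimate in Step~1, combined with \eqref{eq:frob} and \eqref{eq:trace}, gives
\[
\|G_\ell-u_{k,\ell}\Gamma_k\|\lesssim(v_{k,\ell}+y)/N+\|D_\ell\|_F/\sqrt N.
\]
By Lemma~\ref{lem:apriori}, the four matrices compared in these two displays have inverses of norm $\lesssim1$. The same bounds therefore hold for the differences of their inverses. Adding them,
\[
\|E_{k,\ell}\|\lesssim(v_{k,\ell}+y)/N+\beta\|D_\ell\|_F+\|D_\ell\|_F^2.
\]
Sum with weights $\omega_\ell$. Then \eqref{eq:sigma}, $y\lesssim1$, and $1/N\lesssim\beta^2$ give \eqref{eq:cavity}.
\end{IEEEproof}

\section{}\label{app:rate}

\textit{Proof of Theorem~\ref{th:rate}:} Apply Lemma~\ref{lem:cavity} to the set of all users. Since $v_{k,\ell}\lesssim\sqrt N$, the right side of \eqref{eq:cavity} is $\lesssim N^{-\delta}$. Fix $k$ and put $e_\ell=\|S_{k,\ell}\|\,\|E_{k,\ell}\|$, so that $\pm E_{k,\ell}\preceq e_\ell S_{k,\ell}^{-1}$.

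By \eqref{eq:rate},
\[
e^{-g_k}=\det\big(I-X_k^{1/2}F_kB_k^{-1}F_k^HX_k^{1/2}\big).
\]
The eigenvalues of the matrix in this determinant lie in $(0,1]$, so each is at least $e^{-g_k}$. For $\ell\ge k$ we have $\Phi_\ell\preceq B_k^{-1}$. Hence $X_k^{1/2}S_{k,\ell}X_k^{1/2}\preceq(1-e^{-g_k})I$, which is equivalent to
\[
0\preceq X_k\preceq(1-e^{-g_k})S_{k,\ell}^{-1}.
\]
Inserting this in \eqref{eq:E} gives
\[
(e^{-g_k}-e_\ell)S_{k,\ell}^{-1}\preceq(u_{k,\ell}\Gamma_k)^{-1}\preceq(1+e_\ell)S_{k,\ell}^{-1}.
\]
It follows that
\[
(e^{-g_k}-e_\ell)u_{k,\ell}\Gamma_k\preceq S_{k,\ell}\preceq(1+e_\ell)u_{k,\ell}\Gamma_k,
\]
where the lower bound is trivial if its coefficient is not positive. Put $\bar u=\sum_{\ell\ge k}\omega_\ell u_{k,\ell}$ and $\bar e=\sum_{\ell\ge k}\omega_\ell u_{k,\ell}e_\ell/\bar u$. Then
\[
(e^{-g_k}-\bar e)\,\bar u\,\Gamma_k\preceq S_k\preceq(1+\bar e)\,\bar u\,\Gamma_k .
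\]
Since $\bar u\ge a^2/\|B_K\|$, we have $\bar e\lesssim N^{-\delta}$.

If $d_k\ge2$, then \eqref{eq:kkt} shows that the two largest eigenvalues of $S_k$ both equal $\mu$. Therefore $(e^{-g_k}-\bar e)\gamma_{k,1}\le(1+\bar e)\gamma_{k,2}$, and so $e^{-g_k}\le\gamma_{k,2}/\gamma_{k,1}+2\bar e$. Since $\gamma_{k,2}/\gamma_{k,1}\ge a^2$, this proves \eqref{eq:criterion}. The Rayleigh version follows from \eqref{eq:harden}.

\section{}\label{app:law}

\textit{Proof of Theorem~\ref{th:law}:} Now $\omega_K=1$, and we drop the index $\ell=K$. Let $\mathcal A=\{k:\gamma_{k,1}>\hat x-\varepsilon\}$. By \eqref{eq:level}, $Mn\ge Nm(\hat x)$, so Lemmas~\ref{lem:apriori} and~\ref{lem:cavity} apply. We first study a maximizer of $\mathrm P(\mathcal A)$. Put
\[
u=\tfrac1N\tr\Phi,\quad v=\|\Phi-uI\|_F,\quad x=\mu/u.
\]
Equation \eqref{eq:mu} reads $\mu=1-u/P$, so $\mu=m(x)$. By Lemma~\ref{lem:apriori}, the numbers $u,x,\mu$ and their reciprocals are $\lesssim1$.

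\emph{Step 1: water-filling.} For $k\in\mathcal A$, condition \eqref{eq:kkt} says that $W_k=S_k^{-1}-\mu^{-1}I$ is positive semidefinite and $W_kX_k=0$. Hence $X_k=[X_k-W_k]_+$. By \eqref{eq:E},
\begin{equation}\label{eq:wf}
X_k=\big[\mu^{-1}(I-x\Gamma_k^{-1})+E_k\big]_+ .
\end{equation}
Put $\eta=\frac\mu a\max_{k\in\mathcal A}\|E_k\|$ and $\xi=\max_k\|X_k\|$. Lemma~\ref{lem:cavity} gives
\begin{equation}\label{eq:eta}
\eta\lesssim v/N+\xi n/N^2 .
\end{equation}
In particular, $\eta\lesssim N^{-\delta}$, so $x-\eta>0$. Also, $\pm E_k\preceq\mu^{-1}\eta\Gamma_k^{-1}$. By Weyl's monotonicity theorem, the $i$th eigenvalue $\chi_{k,i}$ of $X_k$ satisfies
\begin{equation}\label{eq:weyl}
\Big[1-\frac{x+\eta}{\gamma_{k,i}}\Big]_+\le\mu\chi_{k,i}\le\Big[1-\frac{x-\eta}{\gamma_{k,i}}\Big]_+ .
\end{equation}

\emph{Step 2: the level.} Let $f_{\mathcal A}$ be the part of $f$ that comes from $\mathcal A$. The function $f_{\mathcal A}-Nm$ is strictly decreasing and vanishes at $\hat x$. Summing \eqref{eq:weyl} over $k\in\mathcal A$ and $i$ gives
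\[
f_{\mathcal A}(x+\eta)\le Nm(x)\le f_{\mathcal A}(x-\eta).
\]
Since $m$ is increasing, it follows that $|x-\hat x|\le\eta$.

\emph{Step 3: closing the estimate.} By \eqref{eq:weyl} and Step~2, $\xi\lesssim\Delta+\eta$. Let $\varphi_1,\dots,\varphi_N\le P$ be the eigenvalues of $\Phi$. Then
\[
\frac{v^2}{P}\le\sum_i\frac{(\varphi_i-u)^2}{\varphi_i}=u(u\tr B-N).
\]
With $\gamma_{\max}=\max_k\gamma_{k,1}$, we have $\tr B\le N/P+N\gamma_{\max}$. Using $1-u/P=ux$,
\[
v^2\le Pu^2N(\gamma_{\max}-x)\lesssim N(\Delta+\eta).
\]
Thus \eqref{eq:eta} becomes
\[
\eta\lesssim\sqrt{(\Delta+\eta)/N}+(\Delta+\eta)n/N^2.
\]
Since $n/N^2\le N^{-\delta}$, the term $\eta n/N^2$ can be absorbed on the left. The term $\sqrt{\eta/N}$ can be absorbed at the cost of a term $\lesssim1/N\le\sqrt{\Delta/N}$. By \eqref{eq:hyp},
\begin{equation}\label{eq:final}
\eta+v/N\lesssim\sqrt{\Delta/N}+\Delta n/N^2\le N^{-\delta}\varepsilon .
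\end{equation}

\emph{Step 4: the remaining users.} For $k\notin\mathcal A$, the matrix $\Phi$ is independent of $V_k$. By Lemma~\ref{lem:conc}(b) and \eqref{eq:final}, w.o.p.\ for all such $k$,
\[
\|F_k\Phi F_k^H\|\le u(\hat x-\varepsilon)+\frac{\Lambda v}{aN}<u(\hat x-\eta)\le\mu .
\]
So our maximizer satisfies \eqref{eq:kkt} for all users and solves the full problem. Every maximizer of the full problem has the same $\Phi$ and $\mu$. The strict inequality then forces it to vanish outside $\mathcal A$, so it is a maximizer of $\mathrm P(\mathcal A)$.

Now \eqref{eq:sandwich} follows from \eqref{eq:weyl}, Step~2, and $2\eta<\varepsilon$. The positive part is $1$-Lipschitz in Frobenius norm, so \eqref{eq:wf} gives
\[
\big\|X_k-m(\hat x)^{-1}[I-\hat x\Gamma_k^{-1}]_+\big\|\lesssim\eta\qquad(k\in\mathcal A).
\]
Both matrices vanish for $k\notin\mathcal A$. Multiplying by $P/N$ gives $\|Q_k-\widehat Q_k\|\le\varepsilon/N$. This proves the theorem.

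For Remark~1, note that \eqref{eq:rate} and \eqref{eq:kkt} give $g_K=-\ln\det(I-\mu X_K)$. By \eqref{eq:weyl}, this equals $\sum_i[\ln(\gamma_{K,i}/\hat x)]_+$ up to an error $\lesssim\eta$.

\section{}\label{app:cor}

\textit{Proof of Corollary~\ref{cor:ray}:} Condition on the $\Gamma_k$. It suffices to show that w.h.p.\ $n\le N^{3/2}\ln^3N$. Indeed, $\Delta$ is bounded, so \eqref{eq:hyp} then holds with $\delta/2$ in place of $\delta$.

Put $r=1/(\sqrt N\ln^2N)$. The claim is trivial if $K\le8N/r$. Otherwise, the $\gamma_{k,1}$ are identically distributed. If $\hat x\le(1-N^{-1/2})\min_k\gamma_{k,1}$, then $f(\hat x)\ge K/\sqrt N>N$, which contradicts \eqref{eq:level}. Together with \eqref{eq:harden}, this gives $\Delta=O(\ln N/\sqrt N)$. Hence $\varepsilon\le N^{-2/3}\le r\hat x$.

Let $p(z)=\Pr\{\gamma_{1,1}>z\}$. Multiplying the variance of $\widetilde H_1$ by $(1+r)/(1-r)$ multiplies $\gamma_{1,1}$ by the same factor. It changes the density of $\widetilde H_1$ by the factor
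\[
\exp\Big(O(Nr^2)+O\big(r\,\big|\|\widetilde H_1\|_F^2-MN\big|\big)\Big).
\]
This is $1+o(1)$ on the event $|\|\widetilde H_1\|_F^2-MN|\le\sqrt N\ln N$, which holds w.o.p.\ under both laws. Therefore, uniformly in $z$,
\[
p(z(1-r))\le2p(z(1+r))+1/K .
\]

Choose $z$ with $Kp(z(1+r))=4N/r$. W.h.p., at least $2N/r$ users have $\gamma_{k,1}>z(1+r)$. Then $f(z)\ge2N/(1+r)>N$, so $\hat x>z$ and $\hat x-\varepsilon>z(1-r)$. The number of users with $\gamma_{k,1}>z(1-r)$ has mean at most $8N/r+1$. Markov's inequality gives the claim.

\textit{Proof of Corollary~\ref{cor:corr}:} By \eqref{eq:harden} and the monotonicity of $f$ and $m$, we have $|\hat x/\bar x-1|\le\ln N/\sqrt N$. The first statement now follows from Corollary~\ref{cor:ray}. With common eigenvalues, $\bar x$ is a strictly increasing function of $K/N$. It equals $\lambda_2$ when $K(1-\lambda_2/\lambda_1)=Nm(\lambda_2)$, that is, when $K/N=\kappa^\star$.

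\section{}\label{app:iid}

\textit{Proof of Theorem~\ref{th:iid}:} Put $\zeta_{k,i}=\sqrt N(\gamma_{k,i}-1)$ and $\hat t=\sqrt N(\hat x-1)$. We use Corollary~\ref{cor:ray} with a fixed $\delta<\frac1{20}$. If $\hat t\ge-2\ln N$, then $\Delta=O(\ln N/\sqrt N)$ by \eqref{eq:harden}, and hence
\begin{equation}\label{eq:resolution}
\sqrt N\,\varepsilon\le N^{-1/6}.
\end{equation}

\emph{Step 1: GUE approximation.} The eigenvalues $N\gamma_{k,i}$ of $\widetilde H_k\widetilde H_k^H$ have density proportional to $\prod_{i<j}(s_i-s_j)^2\prod_is_i^{N-M}e^{-s_i}$. Substitute $s_i=N+\sqrt N\zeta_i$. On the cube $\max_i|\zeta_i|\le\ln N$, a Taylor expansion shows that the density of $(\zeta_{k,i})_i$ is $1+o(1)$ times the GUE density, uniformly. Under both laws, the cube contains the eigenvalues w.o.p.

Let $\phi$ be the standard normal density. The unordered GUE density is $\prod_{i<j}(\zeta_i-\zeta_j)^2\prod_i\phi(\zeta_i)/\prod_{j=1}^Mj!$; see \cite{Mehta}. Integrating out the other variables, the one-point and two-point intensities for large $s,s'$ are asymptotic to
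\[
\frac{s^{2M-2}\phi(s)}{(M-1)!},\qquad\frac{(s-s')^2(ss')^{2M-4}\phi(s)\phi(s')}{(M-1)!\,(M-2)!}.
\]
Put $\pi_j(t)=\Pr\{\zeta_j>t\}$, with $\pi_2=0$ if $M=1$. The integral of the $j$-point intensity over $(t,\infty)^j$ is at most a polynomial in $t$ times $\phi(t)^j$. By inclusion--exclusion, $\pi_1$ is therefore asymptotic to the integral of the one-point intensity, and $\pi_2$ to half the integral of the two-point intensity. Laplace's method gives, as $t\to\infty$,
\begin{equation}\label{eq:tails}
\begin{gathered}
\Psi(t)\sim\frac{t^{2M-4}\phi(t)}{(M-1)!},\qquad\pi_1(t)\sim t\Psi(t),\\
\pi_2(t)\sim(M-1)\Psi(t)^2/t^4 .
\end{gathered}
\end{equation}
Also, $\Psi(t)\sim M|t|$ as $t\to-\infty$.

\emph{Step 2: the level.} We have
\[
f(1+t/\sqrt N)=\sum_{k,i}\frac{[\zeta_{k,i}-t]_+}{\sqrt N+\zeta_{k,i}}.
\]
Let $t$ be deterministic with $|t|\le\ln N$ and $K\Psi(t)\ge\sqrt N$. Restricted to the cube, the variables $\sum_i[\zeta_{k,i}-t]_+$ are independent, are bounded by $2M\ln N$, and have mean $(1+o(1))\Psi(t)$. Chebyshev's inequality gives, w.h.p.,
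\begin{equation}\label{eq:lln}
\frac{f(1+t/\sqrt N)}{Nm(1+t/\sqrt N)}=(1+o(1))\frac{K\Psi(t)}{qN^{3/2}}.
\end{equation}
We have $\hat t>t$ if the left side exceeds one, and $\hat t<t$ if it is below one.

\emph{Step 3: part (a).} For $t=-c\sqrt{3\ln N}$ with fixed $c>0$, the right side of \eqref{eq:lln} is $(1+o(1))cK/K_0$. By \eqref{eq:tails} and the symmetry of the GUE, $\zeta_{\min}=\min_k\zeta_{k,M}$ is w.h.p.\ $-(1+o(1))\sqrt{2\ln K}$. Note that $2\ln K_0\sim3\ln N$.

Suppose that $\limsup K/K_0<1$. Choosing $c$ slightly above one shows that $\zeta_{\min}-\hat t\ge1$ w.h.p. By \eqref{eq:harden}, $\sqrt N\Delta\le\zeta_{\min}-\hat t+3\ln N$. Hence
\[
\sqrt N\varepsilon=N^{\delta-1/4}(\sqrt N\Delta)^{1/2}=o(\zeta_{\min}-\hat t),
\]
and \eqref{eq:sandwich} shows that all modes are active.

Suppose that $\liminf K/K_0>1$. Choosing $c$ slightly below one shows that w.h.p.\ $\hat t\ge-\sqrt{3\ln N}$ and $\hat t-\zeta_{\min}\ge1$. By \eqref{eq:resolution} and \eqref{eq:sandwich}, some user has $d_k<M$.

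\emph{Step 4: parts (b) and (c).} Define $t_N$ by $K\Psi(t_N)=qN^{3/2}$. In case (b), $t_N\to t$. In case (c), \eqref{eq:tails} gives $t_N\sim\sqrt{2L}=O(\sqrt{\ln N})$. Fix $\theta>0$ and put $t^\pm=t_N\pm\theta/(1+|t_N|)$. The ratios $\Psi(t^\pm)/\Psi(t_N)$ converge to positive limits different from one. In case (c), these limits are $e^{\mp\theta}$.

Apply \eqref{eq:lln} at the corresponding points with $\theta/2$ in place of $\theta$. Together with \eqref{eq:resolution} and \eqref{eq:sandwich}, this shows that w.h.p., for all $k$,
\begin{equation}\label{eq:last}
\#\{i:\zeta_{k,i}>t^+\}\le d_k\le\#\{i:\zeta_{k,i}>t^-\}.
\end{equation}
Each of the two bounds is independent and identically distributed across users. Part (b) follows from the law of large numbers by letting $\theta\to0$.

In case (c), \eqref{eq:last} places the number of active users between two binomial variables with means
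\[
(e^{\mp\theta}+o(1))K\pi_1(t_N),\qquad K\pi_1(t_N)\sim qN^{3/2}\sqrt{2L}.
\]
These means diverge, so letting $\theta\to0$ proves \eqref{eq:active}. Likewise, the number of users with $d_k\ge2$ lies between two binomial variables whose success probabilities tend to zero and whose means are $(e^{\mp2\theta}+o(1))\nu+o(1)$, where
\[
\nu=K\pi_2(t_N)\sim\frac{(M-1)q^2N^3}{4KL^2}.
\]
Since $\nu=o(N^{3/2})$, Markov's inequality shows that these users form a vanishing fraction of the active ones. The two binomial variables equal zero with probability $\exp(-e^{\mp2\theta}\nu)+o(1)$. Letting $\theta\to0$ proves \eqref{eq:poisson}.

\begin{thebibliography}{99}

\bibitem{BKBO} E.~Bj\"ornson, M.~Kountouris, M.~Bengtsson, and B.~Ottersten, ``Receive combining vs.\ multi-stream multiplexing in downlink systems with multi-antenna users,'' \emph{IEEE Trans. Signal Process.}, vol.~61, no.~13, 2013.

\bibitem{WSS} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.

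\bibitem{VJG} S.~Vishwanath, N.~Jindal, and A.~Goldsmith, ``Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{KC} M.~Kobayashi and G.~Caire, ``An iterative water-filling algorithm for maximum weighted sum-rate of Gaussian MIMO-BC,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~24, no.~8, 2006.

\bibitem{RYC} W.~Rhee, W.~Yu, and J.~M. Cioffi, ``The optimality of beamforming in uplink multiuser wireless systems,'' \emph{IEEE Trans. Wireless Commun.}, vol.~3, no.~1, 2004.

\bibitem{YR} W.~Yu and W.~Rhee, ``Degrees of freedom in wireless multiuser spatial multiplex systems with multiple antennas,'' \emph{IEEE Trans. Commun.}, vol.~54, no.~10, 2006.

\bibitem{JRVJG} N.~Jindal, W.~Rhee, S.~Vishwanath, S.~A. Jafar, and A.~Goldsmith, ``Sum power iterative water-filling for multi-antenna Gaussian broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

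\bibitem{SU} A.~Soysal and S.~Ulukus, ``Optimality of beamforming in fading MIMO multiple access channels,'' \emph{IEEE Trans. Commun.}, vol.~57, no.~4, 2009.

\bibitem{DLRG} W.~Dai, Y.~Liu, B.~C. Rider, and W.~Gao, ``How many users should be turned on in a multi-antenna broadcast channel?'' arXiv:0805.1442, 2008.

\bibitem{BK} A.~Bayesteh and A.~K. Khandani, ``On the user selection for MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~3, 2008.

\bibitem{TBH} M.~Trivellato, F.~Boccardi, and H.~Huang, ``On transceiver design and channel quantization for downlink multiuser MIMO systems with limited feedback,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~26, no.~8, 2008.

\bibitem{VTA} P.~Viswanath, D.~N.~C. Tse, and V.~Anantharam, ``Asymptotically optimal water-filling in vector multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~1, 2001.

\bibitem{SV} S.~Shamai and S.~Verd\'u, ``The impact of frequency-flat fading on the spectral efficiency of CDMA,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~4, 2001.

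\bibitem{CDS} R.~Couillet, M.~Debbah, and J.~W. Silverstein, ``A deterministic equivalent for the analysis of correlated MIMO multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{MPV} M.~M\'ezard, G.~Parisi, and M.~A. Virasoro, \emph{Spin Glass Theory and Beyond}. World Scientific, 1987.

\bibitem{EK} N.~El~Karoui, D.~Bean, P.~J. Bickel, C.~Lim, and B.~Yu, ``On robust regression with high-dimensional predictors,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~110, no.~36, 2013.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek, ``Local operator theory, random matrices and Banach spaces,'' in \emph{Handbook of the Geometry of Banach Spaces}, vol.~1. North-Holland, 2001.

\bibitem{RV} M.~Rudelson and R.~Vershynin, ``Hanson--Wright inequality and sub-Gaussian concentration,'' \emph{Electron. Commun. Probab.}, vol.~18, 2013.

\bibitem{Mehta} M.~L. Mehta, \emph{Random Matrices}, 3rd~ed. Elsevier, 2004.

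\end{thebibliography}

\end{document}
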